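\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{conjHW}{Conjecture ${\rm HW}(Z)$}
\numberwithin{equation}{section}

\begin{document}

\title{Point counts and smooth projective hypersurfaces over $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Z\subset\PP^{n-1}_\Z$ be a hypersurface of degree $d$ that is smooth over $\Z$, with $n,d\geq 3$. Under the Hasse-Weil conjecture for $Z$, Chenevier proved that $n(d-2)/d$ exceeds $661.168$ for $n$ odd and $555.6408$ for $n$ even. Under the same hypothesis, we raise these constants to $1100$ and $850$. We also prove, for every $d$, that $n>1500$ if $n$ is odd and $n>1400$ if $n$ is even. For large $d$ the constants become $1512$ and $1464$, and these are within $2$ of the limit of the method. The new input is that counting points forces the Frobenius traces over $\F_q$ to be very small for $q<(d-1)^2$.
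\end{abstract}

{\small\tableofcontents}

\section{Introduction}

\subsection{The question}

Quadrics that are smooth over $\Z$ exist in every dimension, and the binary cubic $x_1x_2(x_1-x_2)$ also defines a smooth $\Z$-scheme. No example is known of a hypersurface $Z\subset\PP^{n-1}_\Z$ of degree $d$ that is smooth over $\Z$ with $n,d\geq 3$. The theorems of Fontaine and Abrashkin \cite{Fo1,Fo2,Ab}, together with a folklore argument for cubic surfaces \cite[\S 3.3]{Ch}, exclude $n\leq 5$.

Chenevier \cite{Ch} recently went much further under a standard analytic hypothesis, by the Explicit Formula method of Odlyzko and Mestre \cite{Od,Me}. Let $\Lambda(s,Z)$ be the complete $L$-function of $H^{n-2}(Z)$, normalized so that its Euler product converges absolutely for ${\rm Re}\,s>1$. For $n$ even, let $r_Z\geq 1$ be the rank of the group of classes in $H^{n-2}(Z(\C),\Q)$ of algebraic cycles defined over $\Q$. For $n$ odd, put $r_Z=0$. With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, the hypothesis of \cite[\S 1.2]{Ch} reads as follows.

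\begin{conjHW}
The function $\Lambda(s,Z)\xi(s)^{-r_Z}$ extends to an entire function which is bounded in vertical strips, and $\Lambda(1-s,Z)=\pm\Lambda(s,Z)$.
\end{conjHW}

Throughout the paper, $\epsilon\in\{0,1\}$ is the parity of $n$, and
$$N=n\,\frac{d-2}{d}.$$
The main theorem of \cite{Ch} states that if $n,d\geq3$ and $Z$ satisfies ${\rm HW}(Z)$, then
\begin{equation}\label{eq:old}
N>661.168\quad(n\text{ odd}),\qquad N>555.6408\quad(n\text{ even}).
\end{equation}
These seem to be the best bounds available. It is noted in \cite[\S 6.2]{Ch} that GRH would only raise them to about $666$ and $560$.

\subsection{The main statements}

We do not decide whether such hypersurfaces exist, and our bounds depend on ${\rm HW}(Z)$ just as \eqref{eq:old} does. No other hypothesis is used.

\begin{thmintro}\label{thm:A}
Let $n,d\geq3$. Suppose that $Z\subset\PP^{n-1}_\Z$ is a hypersurface of degree $d$, smooth over $\Z$, for which ${\rm HW}(Z)$ holds. Then:
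\begin{itemize}
\item[(i)] $N>1100$ if $n$ is odd, and $N>850$ if $n$ is even;
\item[(ii)] $n>1500$ if $n$ is odd, and $n>1400$ if $n$ is even.
\end{itemize}
\end{thmintro}

Assertion (ii) more than doubles the range of dimensions in which all degrees $d\geq3$ are excluded. For cubics, assertion (i) excludes the odd $n\leq3299$ and the even $n\leq 2550$, where \eqref{eq:old} gives $1983$ and $1666$.

We deduce (ii) from a bound which improves with the degree. Let $\gamma$ be Euler's constant, put $N_0=96\pi^2e^\gamma=1687.53\ldots$, and define
\begin{equation}\label{eq:D}
m(N)=\sqrt{\frac{6}{\pi N}},\qquad D(N,c)=\frac12\log\frac{N_0}{N}+\frac{7}{4N}-c\,m(N).
\end{equation}
For $c\leq17$, the function $D(\cdot,c)$ is decreasing on $[555,\infty[$, because $c\,m(N)<1$ there.

\begin{thmintro}\label{thm:B}
Keep the assumptions of Theorem~\ref{thm:A}, and set
$$\tau=\frac{\pi^2}{2\log(d-1)},\qquad c_1(d)=\tau\tanh\tau+\frac{\pi}{2\cosh\tau},\qquad c_0(d)=2\tau\coth\tau .$$
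Then $D(N,c_\epsilon(d))<0$. In particular, if $d$ exceeds an effective absolute constant, then $N>1512$ for $n$ odd and $N>1464$ for $n$ even.
\end{thmintro}

\subsection{Ideas of the proof and organization of the paper}

The test function of \cite{Ch} is supported in $[-\log2,\log2]$, so that no prime occurs in the Explicit Formula. We use the geometry of $Z$ to control the small primes instead. The primitive Betti number $\beta$ of $Z$ is about $(d-1)^{n-1}$. On the other hand, a trivial count of the points of $Z(\F_q)$ bounds the normalized Frobenius trace $t_q$ by $2(d-1)q^{(n-2)/2}$. Hence $t_q/\beta$ is exponentially small in $n$ when $q<(d-1)^2$ (Sect.~\ref{sect:hodge}). We may therefore use test functions supported in $[-\lambda,\lambda]$ with $\lambda=2\log(d-1)$.

Comparing numbers of points with Betti numbers is an old idea in the asymptotic theory of varieties over finite fields and of number fields \cite{DV,LT,TV}. Counting points over $\F_2$ is also how binary forms and cubic surfaces are handled in \cite{Ch}.

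For $n$ even, a long support increases the contribution of the pole at $s=1$, whose order may be very large. However, since we bound the traces on both sides, our test functions are allowed to change sign. In Sect.~\ref{sect:EF} we choose one for which the pole contributes nothing.

In Sect.~\ref{sect:arch} we estimate the archimedean term in closed form, using the Gaussian approximation of the Hodge numbers proved in \cite{Ch}. Theorems~\ref{thm:A} and~\ref{thm:B} follow in Sect.~\ref{sect:proofs}. The only numerical work there is the evaluation of some elementary functions and of two sums of ten terms.

\subsection{Perspectives}

Chenevier asks in \cite[\S 1.4]{Ch} whether his bound reflects an existence threshold. He constructs a level $1$ automorphic representation with the Hodge numbers of a cubic in $n=2773$ variables, for which $N=924+1/3$. So an argument using only the Hodge numbers and the standard analytic properties of $L$-functions cannot pass this value. Theorem~\ref{thm:A} (i) does pass it. Under ${\rm HW}$, the threshold for hypersurfaces is thus strictly larger than its automorphic counterpart.

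Our method has its own limit, which we determine in Sect.~\ref{sect:limit}. The inequality \eqref{eq:EF} mentioned below is the one given by the Explicit Formula, and $h^+$ is the exponent of $\Gamma_\R(s)$ in $\Lambda(s,Z)$.

\begin{thmintro}\label{thm:C}
Assume $N\geq1514$ if $n$ is odd, and $N\geq1465$ if $n$ is even. Substitute $t_q=0$ for all $q$ in \eqref{eq:EF}, as well as $r_Z=h^+=1$ if $n$ is even. Then \eqref{eq:EF} holds for every admissible test function.
\end{thmintro}

Consequently, no other test function and no better upper bounds on the $|t_q|$ can extract from \eqref{eq:EF} constants larger than $1514$ and $1465$. This says nothing about existence: a proof of nonexistence in all dimensions would need information of another kind.

\section{Hodge numbers and Frobenius traces}\label{sect:hodge}

By \eqref{eq:old} we may assume $N>555$, hence $n\geq556$, and we do so until \S\ref{subsect:bounded}. We write $v=N/3$, $m=m(N)$ and $G(\theta)=e^{-v\theta^2/2}$.

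We call a quantity \emph{negligible} if its absolute value is at most $10^{-10}/N$. This applies to anything bounded by $10^{10}n(\sqrt3/2)^n$ or by $10^{10}e^{-v}$. We never add up more than twenty such terms.

\subsection{The Hodge numbers}

Let $h(i)$ be the primitive Hodge number of $Z$ of bidegree $(\frac{n-2+i}2,\frac{n-2-i}2)$. It vanishes unless $i\equiv\epsilon \bmod 2$. We have
$$\beta=\sum_i h(i)=u\,\frac{(d-1)^n}{d},\qquad\text{with}\quad u=1+\frac{(-1)^n}{(d-1)^{n-1}}$$
(see \cite[\S 2.1]{Ch}). Thus $\mu(i)=h(i)/\beta$ is a symmetric probability measure on $\epsilon+2\Z$. Its characteristic function is $\widehat\mu(\theta)=\sum_i\mu(i)\cos(i\theta)$.

\begin{lemma}\label{lem:hodge}
\begin{itemize}
\item[(i)] We have $\mu(i)<m/u$ for all $i$.
\item[(ii)] On $[0,\pi/2]$ we may write $\widehat\mu=G-e_1+e_2$, where $e_1\geq0$,
$\int_0^{\pi/2}e_1\,d\theta/\theta\leq 0.101/N$, and $\int_0^{\pi/2}|e_2|\,d\theta/\theta$ is negligible.
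\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is \cite[Lemma 4.6]{Ch}, a consequence of \cite{MR}. By \cite[Lemmas 5.9, 5.13 and 5.16]{Ch}, we have $\widehat\mu=(\varphi^n+\Psi)/u$ on $[0,\pi/2]$, where $\varphi(0)=1$, $\varphi^n\leq G$, and
$$\int_0^{\pi/2}(G-\varphi^n)\frac{d\theta}\theta\leq\frac{2n\eta}{v^2}+\frac{32\,n}{8505\,v^3},\qquad
\int_0^{\pi/2}|\Psi-\Psi(0)|\frac{d\theta}\theta\leq2\pi n\Big(\frac{\sqrt3}2\Big)^{n-1}.$$
Here $\eta=((d-1)^4-1)/(180d^4)$. Since $n\eta\leq v/60$ and $n\leq9v$, the first integral is at most $(0.1+0.305/N)/N$. As $\widehat\mu(0)=1$, we may take
$$e_1=(G-\varphi^n)/u,\qquad e_2=(\Psi-\Psi(0))/u+(1/u-1)(G-1).$$
The last summand contributes a negligible amount, since $|G-1|\leq v\theta^2/2$ and $|1/u-1|\leq2^{2-n}$.
\end{proof}

\subsection{The Frobenius traces}

For a prime power $q=p^j$, let $q^{(n-2)/2}\,t_q$ be the trace of ${\rm Frob}_p^j$ on the primitive part of $H^{n-2}_{\rm et}(Z_{\overline{\F}_p},\Q_\ell)$. The following lemma holds for all $n,d\geq3$.

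\begin{lemma}\label{lem:trace}
We have $|t_q|\leq\beta$, and
$$\frac{|t_q|}{\beta}\leq4\,\Big(\frac{q}{(d-1)^2}\Big)^{(n-2)/2}.$$
\end{lemma}

\begin{proof}
The first bound is Deligne's theorem \cite{De}. The trace formula gives
$$|Z(\F_q)|=\frac{q^{n-1}-1}{q-1}+(-1)^nq^{(n-2)/2}\,t_q .$$
A nonzero polynomial of degree $d$ has at most $dq^{n-1}$ zeros in $\F_q^n$. Hence $0\leq|Z(\F_q)|\leq(dq^{n-1}-1)/(q-1)$, and so $|t_q|\leq2(d-1)q^{(n-2)/2}$. We conclude since $\beta\geq(d-1)^{n-1}/2$.
\end{proof}

\section{The Explicit Formula inequality with primes}\label{sect:EF}

\subsection{The inequality}

Put $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and $\Gamma_\C(s)=\Gamma_\R(s)\Gamma_\R(s+1)$. By \cite[\S 2.3]{Ch}, the archimedean factor of $\Lambda(s,Z)$ is
$$\Gamma_\R(s)^{h^+}\,\Gamma_\R(s+1)^{h^-}\prod_{i>0}\Gamma_\C(s+i/2)^{h(i)} .$$
For $n$ odd we have $h^\pm=0$, and we set $a^+=a^-=r=0$. For $n$ even we have $h^++h^-=h(0)+1$ and $h^+\geq r_Z$, and we set
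$$a^+=(h^+-1)/\beta,\qquad a^-=h^-/\beta,\qquad r=(r_Z-1)/\beta.$$
In both cases,
\begin{equation}\label{eq:apm}
0\leq r\leq a^+,\qquad a^-\geq 0,\qquad a^++a^-=\mu(0).
\end{equation}

We say that $f:\R\to\R$ is \emph{admissible} if it is even, compactly supported and of class $\mathcal C^2$, if $f(0)=1$, and if its Fourier transform is nonnegative. This implies $|f|\leq1$. We do not require $f\geq0$. For such an $f$ and $x\geq0$, set
\begin{gather*}
J_f(x)=\log2\pi+\int_0^\infty\Big(\frac{f(t)e^{-xt/2}}{\sinh t}-\frac{e^{-t}}t\Big)dt,\qquad E_f=\sum_i\mu(i)J_f(|i|),\\
\delta_f=\int_0^\infty\frac{f(t)\,dt}{2\cosh^2(t/2)},\qquad I_f=\int_\R f(t)\,dt,\qquad
P_f=\frac4\beta\sum_{q=p^j}t_q\,f(\log q)\,\frac{\log p}{q+1}.
\end{gather*}
We have $\delta_f\geq0$ by Parseval's formula, since the Fourier transform of $\cosh^{-2}$ is positive.

\begin{prop}\label{prop:EF}
If $Z$ satisfies ${\rm HW}(Z)$ and $f$ is admissible, then
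\begin{equation}\label{eq:EF}
E_f+(a^+-a^-)\,\delta_f-2r\,I_f+P_f\leq0 .
\end{equation}
\end{prop}

\begin{proof}
Set $H(t)=f(t)/\cosh(t/2)$ and $\Phi(s)=\int_\R H(t)e^{(s-1/2)t}dt$. On the lines ${\rm Re}\,s=0$ and ${\rm Re}\,s=1$, the real part of $\Phi$ is the Fourier transform of $f$. By the maximum principle, ${\rm Re}\,\Phi\geq0$ on the strip $0\leq{\rm Re}\,s\leq1$. We also have $\Phi(0)=\Phi(1)=I_f$.

The complete $L$-function of the primitive cohomology is the product of the entire function $\Lambda(s,Z)\xi(s)^{-r_Z}$ and of $\xi(s)^{\beta r}$. We apply the Explicit Formula with test function $H$ to both factors (\cite[\S I.2]{Me}, \cite[\S\S 3.1--3.2]{Ch}), add the results, and multiply by $2$. The factors $\Gamma_\C(s+i/2)$, $\Gamma_\R(s)$ and $\Gamma_\R(s+1)$ then contribute $2J_f(i)$, $J_f(0)+\delta_f$ and $J_f(0)-\delta_f$ respectively. The primes contribute
$$2\sum_{q=p^j}t_q\,H(\log q)\,\frac{\log p}{\sqrt q}=\beta P_f .$$
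The resulting identity is
$$\beta\big(E_f+(a^+-a^-)\delta_f+P_f\big)=\beta r\,(\Phi(0)+\Phi(1))-\sum_z\Phi(z),$$
where $z$ runs over the zeros of the two factors, with multiplicity. These zeros lie in the strip above, so it suffices to take real parts.
\end{proof}

\subsection{Two families of test functions}

For $k\in\{1,2\}$ and $\lambda>0$, put $\sigma=k\pi/\lambda$. Let $f_{k,\lambda}$ be the even function supported in $[-\lambda,\lambda]$ such that
$$f_{k,\lambda}(t)=\Big(1-\frac t\lambda\Big)\cos\sigma t+\frac{\sin\sigma t}{\sigma\lambda}\qquad(0\leq t\leq\lambda).$$
For $k=1$ this is Odlyzko's function \cite{Od,Po}. The proof of \eqref{eq:old} uses $f_{1,\log2}$.

\begin{lemma}\label{lem:test}
The function $f=f_{k,\lambda}$ is admissible. Moreover:
\begin{itemize}
\item[(i)] for $k=1$ we have $f\geq0$ and $I_f=8\lambda/\pi^2$, and for $k=2$ we have $I_f=0$;
\item[(ii)] $|f(t)|\leq\frac{k^2\pi^2}{3}(1-t/\lambda)^3$ for $0\leq t\leq\lambda$;
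\item[(iii)] for $a>0$,
$$\int_0^\infty(1-f(t))e^{-at}dt=\frac{\sigma^2}{a(a^2+\sigma^2)}-\frac{2\sigma^2}{\lambda}\cdot\frac{1-(-1)^ke^{-a\lambda}}{(a^2+\sigma^2)^2}.$$
\end{itemize}
\end{lemma}

\begin{proof}
We have $f(t)=\int_\R g(y)g(y+t)\,dy$, where $g(y)=\sqrt{2/\lambda}\,\sin\sigma y$ on $[0,\lambda]$ and $g=0$ elsewhere. This gives the positivity of the Fourier transform, as well as (i). On $[0,\lambda]$ we have
$$f'(t)=-\sigma(1-t/\lambda)\sin\sigma t,\qquad f''(t)+\sigma^2f(t)=(2\sigma/\lambda)\sin\sigma t .$$
So $f'(0)=f(\lambda)=f'(\lambda)=f''(\lambda)=0$, and $f$ is of class $\mathcal C^2$. Integrating $|f'(t)|\leq\sigma^2(\lambda-t)^2/\lambda$ gives (ii). The Laplace transform of the differential equation gives (iii).
\end{proof}

\subsection{The contribution of the primes}

\begin{lemma}\label{lem:primes}
\begin{itemize}
\item[(i)] If $f=f_{k,\lambda}$ with $\lambda=2\log(d-1)$, then $|P_f|<0.006/N$.
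\item[(ii)] If $f=f_{1,\log5}$, then $P_f>-0.0049$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), write $q=e^{\lambda-y}$ with $y\geq0$. By Lemmas~\ref{lem:trace} and~\ref{lem:test} (ii),
$$\frac{|t_q\,f(\log q)|}\beta\leq\frac{16\pi^2}{3\lambda^3}\,y^3e^{-(n-2)y/2}\leq\frac{16\pi^2}{3\lambda^3}\Big(\frac{6}{e(n-2)}\Big)^3<\frac{567}{\lambda^3(n-2)^3}.$$
We also have $\sum_{q\leq e^\lambda}\frac{\log p}{q+1}\leq\lambda\sum_{2\leq j\leq e^\lambda}\frac1j\leq\lambda^2$. Therefore $N|P_f|\leq2268\,n/(\lambda(n-2)^3)$. This is less than $0.006$, since $\lambda\geq\log4$ and $n\geq556$.

For (ii), only $q=2,3,4$ occur. The terms $q=2,3$ are negligible by Lemma~\ref{lem:trace}, as $q/(d-1)^2\leq3/4$. Since $|t_4|\leq\beta$, the term $q=4$ has absolute value at most
$$\frac{4\log2}{5}\cdot\frac{\pi^2}3\Big(1-\frac{\log4}{\log5}\Big)^3<0.00487.\qedhere$$
\end{proof}

\section{The archimedean contribution}\label{sect:arch}

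\subsection{The limiting weight}

The formulas defining $J_f$ and $E_f$ still make sense for the constant function $f=1$. We denote the results by $J_\infty$ and $E_\infty$. This choice corresponds to the weight $1/\cosh(t/2)$ of the classical asymptotic discriminant bounds \cite{Po}. Gauss's integral for $\psi=\Gamma'/\Gamma$ gives $J_\infty(x)=\log\pi-\psi(\frac12+\frac x4)$. In particular,
\begin{equation}\label{eq:Jvalues}
J_\infty(0)=\gamma+\log4\pi,\qquad J_\infty(1)=\gamma+\log8\pi-\pi/2 .
\end{equation}
Set $b_0=1$ and $b_1=\pi/2$.

\begin{prop}\label{prop:Einfty}
For $N>555$ we have
$$E_\infty=\frac12\log\frac{N_0}N-b_\epsilon\,m+\frac\vartheta N,\qquad\text{with}\quad1.76\leq\vartheta\leq2.001 .$$
If $n$ is even, we also have $\mu(0)\geq m-0.102/N$.
\end{prop}

We follow the Fourier reduction of \cite[\S 5.2]{Ch}. For the weight at hand, the resulting kernels can be computed exactly. They are, for $0<\theta<\pi/2$,
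$$K_0(\theta)=\frac{2(\pi-2\theta)}{\pi\sin2\theta},\qquad K_1(\theta)=\frac{\cos\theta}{\sin\theta\,(1+\sin\theta)} .$$

\begin{lemma}\label{lem:kernel}
\begin{itemize}
\item[(i)] We have $0\leq K_\epsilon(\theta)\leq1/\theta$, and
$$K_\epsilon(\theta)=\frac1\theta-\frac{2b_\epsilon}\pi+\frac{2\theta}3-R_\epsilon(\theta)\qquad\text{with}\quad0\leq R_\epsilon(\theta)\leq\frac{\theta^2}2 .$$
\item[(ii)] For $i\in\epsilon+2\Z$ we have
$$J_\infty(|i|)=\gamma+\log(2\pi^2)+\int_0^{\pi/2}\Big(\cos(i\theta)K_\epsilon(\theta)-\frac1\theta\Big)d\theta .$$
\end{itemize}
\end{lemma}

\begin{proof}
We first prove (i) for $\epsilon=0$. With $w=2\theta/\pi$ we have
$$\theta K_0(\theta)=(1-w)\frac{\pi w}{\sin\pi w}=(1-w)\Big(1+2\sum_{j\geq1}\alpha_jw^{2j}\Big),$$
where $\alpha_j=\sum_{l\geq1}(-1)^{l-1}l^{-2j}$ lies in $[0,1]$. Hence $\theta K_0\leq1-w+2w^2/(1+w)\leq1$. Since $\alpha_1=\pi^2/12$, we also get
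$$\theta R_0(\theta)=\frac{\pi^2}6w^3-2(1-w)\sum_{j\geq2}\alpha_jw^{2j}.$$
The subtracted term lies in $[0,w^3]$. So $0\leq R_0\leq4\theta^2/(3\pi)\leq\theta^2/2$.

For $\epsilon=1$ we have $K_1=\cot\theta-\cos\theta/(1+\sin\theta)\leq1/\theta$, and
$$R_1(\theta)=\Big(\frac1\theta-\cot\theta-\frac\theta3\Big)+\int_0^\theta\frac{\sin y}{1+\sin y}\,dy .$$
The bracket equals $2\sum_{j\geq2}\zeta(2j)\theta^{2j-1}/\pi^{2j}$, so it lies in $[0,4\theta^3/135]$. The integral is nonnegative and at most $\int_0^\theta\frac{y\,dy}{1+y}\leq\theta^2/2-\theta^3/9$. This proves (i).

For (ii), set $Q^\epsilon_t(\theta)=\sum_{i\in\epsilon+2\Z}e^{-|i|t/2}\cos(i\theta)$ for $t>0$. Summing the geometric series gives
\begin{equation}\label{eq:Q}
Q_t^0(\theta)=\frac{\sinh t}{\cosh t-\cos2\theta},\qquad Q_t^1(\theta)=\frac{2\sinh(t/2)\cos\theta}{\cosh t-\cos2\theta}.
\end{equation}
We have $\frac2\pi\int_0^\infty Q_t^\epsilon(\theta)\frac{dt}{\sinh t}=K_\epsilon(\theta)$. For $\epsilon=0$ this is the standard integral $\int_0^\infty\frac{dt}{\cosh t+\cos y}=\frac y{\sin y}$. For $\epsilon=1$, the substitution $s=\sinh(t/2)$ turns the left-hand side into
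$$\frac{2\cos\theta}\pi\int_0^\infty\frac{ds}{(1+s^2)(s^2+\sin^2\theta)}=K_1(\theta).$$
By orthogonality, $e^{-|i|t/2}=\frac2\pi\int_0^{\pi/2}Q_t^\epsilon(\theta)\cos(i\theta)\,d\theta$. Fubini's theorem applies by (i) and the positivity of $Q^\epsilon_t$, and it gives
$$J_\infty(|i|)-J_\infty(\epsilon)=\int_0^\infty\frac{e^{-|i|t/2}-e^{-\epsilon t/2}}{\sinh t}\,dt=\int_0^{\pi/2}\big(\cos(i\theta)-\cos(\epsilon\theta)\big)K_\epsilon(\theta)\,d\theta .$$

It remains to check (ii) for $i=\epsilon$. The identity $K_0(\theta)+K_0(\pi/2-\theta)=2/\sin2\theta$ gives $\int_y^{\pi/2-y}K_0=\log\cot y$, hence $\int_0^{\pi/2}(K_0-1/\theta)\,d\theta=\log(2/\pi)$. The identity $K_1\cos\theta=1/\sin\theta-1$ gives $\int_0^{\pi/2}(K_1\cos\theta-1/\theta)\,d\theta=\log(4/\pi)-\pi/2$. Both values agree with \eqref{eq:Jvalues}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Einfty}]
By Lemmas~\ref{lem:kernel} (ii) and~\ref{lem:hodge} (ii),
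$$E_\infty=\gamma+\log(2\pi^2)+\int_0^{\pi/2}\frac{G-1}\theta\,d\theta+\int_0^{\pi/2}G\Big(K_\epsilon-\frac1\theta\Big)d\theta+\int_0^{\pi/2}(e_2-e_1)K_\epsilon\,d\theta .$$
We compute up to negligible terms. These include the tails $\int_{\pi/2}^\infty\theta^jG\,d\theta$ for $j=-1,0,1$.

The first integral is $-\frac12(\gamma+\log(\pi^2v/8))$, by the usual formula for the exponential integral. Together with the constant term, it gives $\frac12\log(N_0/N)$.

For the second one we use
$$\int_0^\infty G\,d\theta=\frac{\pi m}2,\qquad\int_0^\infty\theta\,G\,d\theta=\frac3N,\qquad\int_0^\infty\frac{\theta^2}2\,G\,d\theta=\frac{3\pi m}{4N}<\frac{0.1383}N .$$
By Lemma~\ref{lem:kernel} (i), it equals $-b_\epsilon m+\vartheta'/N$ with $1.8617\leq\vartheta'\leq2$.

The third integral lies in $[-0.101/N,0]$, since $0\leq K_\epsilon\leq1/\theta$. This proves the first assertion. The second follows from Lemma~\ref{lem:hodge} (ii) and the formula $\mu(0)=\frac2\pi\int_0^{\pi/2}\widehat\mu\,d\theta$, valid for $n$ even.
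\end{proof}

\subsection{The cost of a compact support}

To $f=f_{k,\lambda}$ we attach the constant
$$c(f)=\begin{cases}
\displaystyle\frac\pi2+\int_0^\infty\frac{1-f(t)}{\sinh t\,\sinh(t/2)}\,dt&\text{for $n$ odd and $k=1$},\\[3mm]
\displaystyle\frac{16\lambda}{\pi^2}+\int_0^\infty(1-f(t))\,\frac{2\cosh t}{\sinh^2t}\,dt&\text{for $n$ even and $k=1$},\\[3mm]
\displaystyle2+\int_0^\infty(1-f(t))\,\frac{2}{\sinh^2t}\,dt&\text{for $n$ even and $k=2$}.
\end{cases}$$

\begin{prop}\label{prop:main}
Assume ${\rm HW}(Z)$. In each of these three cases, if $c(f)\leq c\leq17$, then
$$D(N,c)+\frac{0.009}N+P_f\leq0 .$$
\end{prop}

\begin{proof}
Since $1-f\geq0$, Lemma~\ref{lem:hodge} (i) gives
\begin{equation}\label{eq:loss}
E_\infty-E_f=\sum_i\mu(i)\int_0^\infty\frac{1-f(t)}{\sinh t}\,e^{-|i|t/2}dt\leq\frac mu\,L,
\end{equation}
where $L=\int_0^\infty(1-f(t))\,Q_t^\epsilon(0)\,\frac{dt}{\sinh t}$.

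Next we claim that $(a^+-a^-)\delta_f-2rI_f\geq-\mu(0)\Delta$, where $\Delta\geq 0$ is equal to $0$, $2I_f-\delta_f$ and $\delta_f$ in the three respective cases. The first case is trivial. The third follows from \eqref{eq:apm}, since $I_f=0$ and $\delta_f\geq0$. In the second case $f\geq0$, so $\delta_f\leq I_f$, and \eqref{eq:apm} gives
$$(a^+-a^-)\delta_f-2rI_f\geq-\mu(0)\delta_f-2a^+(I_f-\delta_f)\geq-\mu(0)(2I_f-\delta_f).$$

Proposition~\ref{prop:EF} now yields $E_\infty-(m/u)(L+\Delta)+P_f\leq0$. By \eqref{eq:Q},
$$\frac{Q^1_t(0)}{\sinh t}=\frac1{\sinh t\,\sinh(t/2)},\qquad\frac{Q_t^0(0)}{\sinh t}=\frac1{2\sinh^2(t/2)} .$$
Using also $\delta_f=1-\int_0^\infty\frac{(1-f(t))\,dt}{2\cosh^2(t/2)}$, we find $b_\epsilon+L+\Delta=c(f)$ in all three cases. Replacing $m/u$ by $m$ has a negligible effect. We conclude by the bound $\vartheta\geq7/4+0.01$ of Proposition~\ref{prop:Einfty}.
\end{proof}

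\begin{lemma}\label{lem:c}
Set $\tau=\pi^2/\lambda$. In the three cases above we have respectively
\begin{align}
c(f)&=\tau\tanh\tau+\frac\pi{2\cosh\tau}-\frac{2\sigma^2}\lambda\sum_{j\geq1}\frac{(2j+1-(-1)^j)(1+e^{-(j+1/2)\lambda})}{((j+1/2)^2+\sigma^2)^2},\label{eq:codd}\\
c(f)&=\frac{16\lambda}{\pi^2}+\tau\tanh\frac\tau2-\frac{2\sigma^2}\lambda\sum_{j\geq1}\frac{4(2j-1)(1+e^{-(2j-1)\lambda})}{((2j-1)^2+\sigma^2)^2},\label{eq:ceven}\\
c(f)&\leq2\tau\coth\tau .\label{eq:ceven2}
\end{align}
Moreover, $\tau\tanh\tau+\pi/(2\cosh\tau)$ and $2\tau\coth\tau$ are increasing and concave as functions of $\tau^2$.
\end{lemma}

\begin{proof}
The three weights are series of exponentials with nonnegative coefficients:
\begin{gather*}
\frac1{\sinh t\,\sinh(t/2)}=\sum_{j\geq0}(2j+1-(-1)^j)e^{-(j+1/2)t},\\
\frac{2\cosh t}{\sinh^2t}=\sum_{j\geq1}4(2j-1)e^{-(2j-1)t},\qquad\frac2{\sinh^2t}=\sum_{j\geq1}8j\,e^{-2jt}.
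\end{gather*}
We apply Lemma~\ref{lem:test} (iii) to each term. By the partial fraction expansions of $\tanh$, $1/\cosh$ and $\coth$, the terms $\sigma^2/(a(a^2+\sigma^2))$ add up respectively to
$$\pi\sigma\tanh\pi\sigma+\frac\pi{2\cosh\pi\sigma}-\frac\pi2,\qquad\pi\sigma\tanh\frac{\pi\sigma}2,\qquad\pi\sigma\coth\frac{\pi\sigma}2-2 .$$
As $\pi\sigma=k\tau$, the three formulas follow; in \eqref{eq:ceven2} we have dropped the remaining terms, which are negative. The last assertion holds because each $\sigma^2/(a(a^2+\sigma^2))$ is increasing and concave in $\sigma^2$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:A} and~\ref{thm:B}}\label{sect:proofs}

The values of $D$ below are obtained from \eqref{eq:D} and $\log N_0=7.431023628\ldots$

\subsection{Proof of Theorem~\ref{thm:B}}

Let $\lambda=2\log(d-1)$. Take $f=f_{1,\lambda}$ for $n$ odd and $f=f_{2,\lambda}$ for $n$ even. Lemma~\ref{lem:c} gives $c(f)\leq c_\epsilon(d)\leq c_\epsilon(3)<15$. Proposition~\ref{prop:main} and Lemma~\ref{lem:primes} (i) then give $D(N,c_\epsilon(d))<0$.

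As $d\to\infty$ we have $c_1(d)\to\pi/2$ and $c_0(d)\to2$. Since $D$ decreases with $N$, the last assertion follows from
$$D(1512,\pi/2)=0.00024\ldots>0,\qquad D(1464,2)=0.0000062\ldots>0.\eqno\square$$

\subsection{Proof of assertion (i) of Theorem~\ref{thm:A}}

Take $f=f_{1,\lambda}$ with $\lambda=\log5$. We have $\tau=6.1323\ldots$, $\sigma^2=3.81023\ldots$ and $2\sigma^2/\lambda>4.7348$, as well as
$$\tau\tanh\tau+\frac\pi{2\cosh\tau}<6.1391,\qquad\tau\tanh\frac\tau2<6.1058,\qquad\frac{16\lambda}{\pi^2}<2.6092 .$$
The series in \eqref{eq:codd} and \eqref{eq:ceven} have positive terms. Here are the first ten of each, multiplied by $10^5$ and rounded down.
\begin{center}\small
\begin{tabular}{c|rrrrrrrrrr|r}
$j$&1&2&3&4&5&6&7&8&9&10&sum\\\hline
\eqref{eq:codd}&11865&4022&3112&1382&1034&565&443&276&226&153&23078\\
\eqref{eq:ceven}&20744&7371&2410&1003&500&282&174&114&79&57&32734
\end{tabular}
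\end{center}
Hence $c(f)<c$, with $c=5.047$ for $n$ odd and $c=7.166$ for $n$ even. Proposition~\ref{prop:main} and Lemma~\ref{lem:primes} (ii) show $D(N,c)<0.0049$. On the other hand,
$$D(1100,\,5.047)>0.0052,\qquad D(850,\,7.166)>0.0052 .$$
Since $D$ decreases with $N$, this proves (i).\hfill$\square$

\subsection{Proof of assertion (ii) of Theorem~\ref{thm:A}}

Let $n_1=1500$ and $n_0=1400$, and suppose $n\leq n_\epsilon$. By assertion (i), we have $d\geq8$ if $n$ is odd and $d\geq6$ if $n$ is even.

We first treat $n$ even and $d\leq8$. For $d=6$ we have $N<934$ and $c_0(d)<6.16$. For $d=7,8$ we have $N\leq1050$ and $c_0(d)<5.56$. Both cases contradict Theorem~\ref{thm:B}, because $D(934,\,6.16)>0.01$ and $D(1050,\,5.56)>0.001$.

Set $x=1/(d-1)$. We may now assume $x\leq x_\epsilon$, with $x_1=1/7$ and $x_0=1/8$. We have $N\leq n_\epsilon\frac{1-x}{1+x}\leq n_\epsilon e^{-2x}$, so Theorem~\ref{thm:B} gives
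$$0>D(n_\epsilon e^{-2x},c_\epsilon(d))\geq D(n_\epsilon,0)+x-c_\epsilon(d)\,m(n_\epsilon)\,e^x .$$
We insert the values $D(1500,0)>0.06006$, $m(1500)<0.03569$, $D(1400,0)>0.09464$ and $m(1400)<0.03694$. According to the parity of $n$, we obtain
\begin{equation}\label{eq:lower}
c_1(d)>e^{-x}(1.68+28x)\qquad\text{or}\qquad c_0(d)>e^{-x}(2.56+27x).
\end{equation}

We now bound $c_\epsilon(d)$ from above. By the concavity in Lemma~\ref{lem:c}, the tangents at $\tau^2=0$ and at $\tau^2=9/4$ give respectively
$$c_1(d)\leq\frac\pi2+\Big(1-\frac\pi4\Big)\tau^2,\qquad c_0(d)\leq2.154+0.516\,\tau^2 .$$
Here $\tau^2=\frac{\pi^4}4(\log x)^{-2}$. The function $(\log x)^{-2}$ is concave on $]0,e^{-3}]$ and convex on $[e^{-3},1[$. Its tangents at $e^{-6}$ and $e^{-4}$ give
$$\frac1{(\log x)^2}\leq\frac{2+e^6x}{108}\quad(x\leq x_1),\qquad\frac1{(\log x)^2}\leq\frac{1+e^4x}{32}\quad(x\leq x_0).$$
Indeed, these inequalities hold on $]0,e^{-3}]$ by concavity. They hold at $x_\epsilon$, where they follow from $0.265<0.55$ and $0.232<0.244$. So they hold in between by convexity. Altogether,
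\begin{equation}\label{eq:upper}
c_1(d)\leq1.67+19.6\,x\quad(x\leq x_1),\qquad c_0(d)\leq2.55+21.44\,x\quad(x\leq x_0).
\end{equation}

The right-hand sides of \eqref{eq:lower} are concave on $[0,1]$. They exceed those of \eqref{eq:upper} at $x=0$. They also do so at $x=x_\epsilon$, as $4.92>4.47$ and $5.237>5.23$. Hence they exceed them on all of $[0,x_\epsilon]$, which is a contradiction.\hfill$\square$

\section{The limits of the method}\label{sect:limit}

\subsection{Proof of Theorem~\ref{thm:C}}

A similar optimality statement, for Rankin-Selberg $L$-functions, is proved in \cite[\S 6.4]{Ch2}. With the substitutions of the theorem we have $P_f=r=a^+=0$ and $a^-=\mu(0)$. So we must show $E_f-\mu(0)\delta_f<0$ for every admissible $f$.

We have $1-f\geq0$ and $1/\sinh t\geq1/(2\cosh^2(t/2))$. Keeping only the term $i=0$ in the equality of \eqref{eq:loss}, we get $E_\infty-E_f\geq\mu(0)(1-\delta_f)$. Set $c=\pi/2$ for $n$ odd and $c=2$ for $n$ even. Proposition~\ref{prop:Einfty} gives
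$$E_f-\mu(0)\delta_f\leq E_\infty-\mu(0)\leq\frac12\log\frac{N_0}N-c\,m(N)+\frac{2.11}N .$$
The right-hand side decreases with $N$. It is less than $-10^{-4}$ at $(N,c)=(1514,\pi/2)$, and less than $-6\cdot10^{-5}$ at $(N,c)=(1465,2)$.\hfill$\square$

\subsection{Automorphic factors of bounded rank}\label{subsect:bounded}

For every odd $n\geq11139$ and every $d\geq3$, Chenevier \cite[\S 1.4]{Ch} realizes the Hodge numbers $h(i)$ by sums of level $1$ cusp forms of rank at most $4$. The point counts rule out such examples for large $d$, in every dimension.

\begin{prop}
Fix an odd $n\geq3$ and an integer $M$. Let $\Pi$ be the set of level $1$ cuspidal automorphic representations of ${\rm PGL}_l$ over $\Q$, with $l\leq M$, whose weights lie in $\frac12\Z\cap[-n/2,n/2]$. If $d$ is large enough, there is no hypersurface $Z\subset\PP^{n-1}_\Z$ of degree $d$, smooth over $\Z$, whose normalized $L$-function is a product of standard $L$-functions of elements of $\Pi$.
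\end{prop}

\begin{proof}
The set $\Pi$ is finite by Harish-Chandra's theorem \cite{HC}. So there is a polynomial $1+\sum_{j\geq1}w_jT^j$, independent of $d$, which vanishes at every eigenvalue of the Satake parameter at $2$ of every element of $\Pi$. Suppose that $Z$ exists. Summing this polynomial over the $\beta$ normalized eigenvalues of ${\rm Frob}_2$ gives $1+\sum_jw_j\,t_{2^j}/\beta=0$. But each $t_{2^j}/\beta$ tends to $0$ as $d\to\infty$, uniformly in $Z$, by Lemma~\ref{lem:trace}.
\end{proof}

\end{document}
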